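\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\AA{\mathcal{A}}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Ammann bars with a counter: a short route to quadratic slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Akiyama, Hamada and Ito proved that for each quadratic irrational
$\alpha\in[0,1]$ some aperiodic tile set forces its Ammann bars to form
a Sturmian lattice whose slope is $\alpha$ or its conjugate. We give a
short, self-contained proof. The tiles are parallelograms whose corners
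carry one bit and one bounded integer, subject to two equations. A
tiling is written down with the floor function, and the quadratic
equation for the slope comes from a telescoping sum along a single path.
No bounded displacement equivalence, classification of lattices or
planar density is needed. With more labels, the same argument enforces
any irrational algebraic slope and excludes its conjugates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To prove that a tile set is \emph{aperiodic}, one has to exhibit a
tiling and to show that no tiling has a period. Since Berger's first
example \cite{Berger}, both tasks have most often been settled by
finding a hierarchy in the tilings. Ammann had another device: segments
drawn on the tiles, now called \emph{Ammann bars}, which join into
unevenly spaced straight lines \cite[Chapter~10]{GS}.

Akiyama and Araki \cite{AA} used such bars to reprove the aperiodicity
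of the Turtle of Smith, Myers, Kaplan and Goodman-Strauss \cite{SMKGS}.
Akiyama, Hamada and Ito then abstracted the pattern of the bars into the
notion of a \emph{Sturmian lattice}. It has lines in three directions,
separated by short and long gaps, and the frequency of the long gaps is
its \emph{slope}. The aim of this note is a simpler proof of their main
result \cite{AHI-note,AHI-full}, stated in full as
Theorem~\ref{thm:main} below.
\begin{quote}\itshape
Each quadratic irrational in $[0,1]$ can be imposed, up to Galois
conjugacy, as the slope of the Ammann bars of an aperiodic tile set.
\end{quote}

The original proof classifies Sturmian lattices and computes the
densities of three kinds of cells. It then partitions the cells into
bounded groups of prescribed composition, each of which gives a tile.
This step uses bounded displacement equivalence, through a theorem of
Laczkovich \cite{Laczkovich} or through explicit piecewise-affine maps.
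The closest other result is due to Kari, Labb\'e and Mostert \cite{KLM},
who realize any two irrationals of $[0,1]$ in one quadratic field as the
densities of vertical and horizontal stripes for an aperiodic set of
Wang tiles. They use a $\Z^{2}$-valued identity among the four edge
labels of a tile, prove that the two densities exist and satisfy a pair
of bilinear equations, and analyze the solutions. Their theorem concerns
stripe densities and does not assert that a Sturmian lattice is forced.

Where does the square of the slope come from? In both works the term of
degree two is the planar density of the crossings of two families of
stripes. We obtain it by composition instead. If $F(n)=\floor{n\alpha}$
and $p\alpha^{2}+q\alpha+r=0$, then
\[
pF(F(n))+qF(n)+rn
\]
is a bounded integer. Its increments can be read from the cells met by
the staircase $(n,F(n))$, so finitely many tiles can store it in a
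counter along this path. The vertical translates of the staircase
already partition $\Z^{2}$, and hence nothing has to be matched or
grouped. Conversely, in a lattice of slope $\beta$ the counter drifts at
the rate $p\beta^{2}+q\beta+r$, which must therefore vanish.

Several ingredients are borrowed. Bounded carries, with floor functions
to produce a tiling, go back to Kari \cite{Kari}. Additive identities
among labels appear in \cite{Labbe,KLM}, and our rule \eqref{eq:R2} is
of that kind; its particular feature is that it involves just two labels
and so can be summed along a path. That composition of almost additive
maps multiplies their slopes is the basis of the construction of the
real numbers by Schanuel and A'Campo \cite{ACampo,Arthan}; for iterated
floor functions of algebraic numbers see also \cite{Fraenkel}. Cutting
parallelograms along two families of bars is Ammann's way of making Wang
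tiles \cite[\S11.1]{GS}.

Section~\ref{sec:SL} contains the definitions and a lemma on slopes, and
\S\ref{sec:main} states the theorem. The tiles and the proof are in
\S\ref{sec:construction}. Section~\ref{sec:more}, which the proof does
not use, treats the number of tiles, the removal of the labels, and
algebraic slopes of higher degree.

\section{Sturmian lattices}
\label{sec:SL}

\subsection*{Tiles and tilings}
Our conventions are those of \cite{AHI-note}. A \emph{tile} is a compact
subset of the plane, equal to the closure of its interior, with one of
finitely many decorations. A \emph{tiling} by a finite set $\AA$ of
prototiles is a covering of the plane by isometric copies of them, with
disjoint interiors, that obeys the matching rules attached to the
decorations. Rotations and reflections are allowed. The set $\AA$ is
\emph{aperiodic} if it has a tiling and none of its tilings is invariant
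under a nonzero translation.

\subsection*{Sturmian lattices}
We use the triangular coordinates
\[
a=y,\qquad b=-\tfrac12(\sqrt3\,x+y),\qquad c=\tfrac12(\sqrt3\,x-y),
\]
whose sum is zero.

\begin{defn}[\cite{AHI-note}]
\label{def:SL}
Let $a(i)$, $b(j)$, $c(k)$ be real sequences indexed by $\Z$ whose
consecutive differences, the \emph{gaps}, are at least $1$. The lines
$a=a(i)$, $b=b(j)$, $c=c(k)$ form a \emph{Sturmian lattice} if
\[
\abs{a(i)+b(j)+c(k)}=\tfrac12\qquad\text{whenever } i+j+k=0.
\]
\end{defn}

Isometric images of such a family go by the same name.

\subsection*{Slope}
Suppose that the gaps take exactly two values. Writing $0$ for the short
one and $1$ for the long one gives three bi-infinite words. The lattice
has \emph{slope} $\beta$ if the letter $1$ has frequency $\beta$ in each
of them. A word is \emph{Sturmian} if this frequency is irrational and
the numbers of $1$'s in blocks of equal length never differ by more than
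one. The following lemma condenses the balance argument of
\cite[\S3]{AHI-full}.

\begin{lem}
\label{lem:slope}
Let $A,B,C\colon\Z\to\Z$ be such that $e(i,j):=C(i+j)-A(i)-B(j)$ lies in
$\{0,1\}$ for all $i,j$. Then there is $\beta\in\R$ with
\[
\abs{X(i+n)-X(i)-n\beta}\le1
\qquad(X=A,B,C;\ \ i\in\Z;\ \ n\ge1).
\]
\end{lem}

\begin{proof}
Call $X(i+n)-X(i)$ an \emph{$n$-increment} of $X$. The differences
\[
e(i,j+n)-e(i+n,j),\qquad e(i+n,j)-e(i,j),\qquad e(i,j+n)-e(i,j)
\]
lie in $[-1,1]$. This says that $n$-increments of two different members
$X,Y$ of the triple differ by at most $1$. Fix an $n$-increment $\delta$
of $X$. For $N=mn+\ell$ with $0\le\ell<n$, the number $Y(N)-Y(\ell)$ is
a sum of $m$ $n$-increments of $Y$, so it is within $m$ of $m\delta$.
Hence all limit points of $Y(N)/N$, as $N\to+\infty$, are within $1/n$
of $\delta/n$. Since $n$ is arbitrary, $Y(N)/N$ has a limit $\beta$, and
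$\abs{\delta-n\beta}\le1$. The limit is the same for $A$, $B$ and $C$,
because $C-A$ and $C-B$ are bounded.
\end{proof}

\section{The main theorem}
\label{sec:main}

Let $\alpha\in[0,1]$ be a quadratic irrational with Galois conjugate
$\alpha'$.

\begin{thm}[{Akiyama--Hamada--Ito \cite[Theorem~3]{AHI-note}}]
\label{thm:main}
There is an aperiodic tile set $\AA(\alpha)$ such that, in each of its
tilings, the Ammann bars form a Sturmian lattice of slope $\alpha$ or
$\alpha'$. Its underlying expansion constant is a quadratic unit of
$\Q(\alpha)$.
\end{thm}

The last assertion concerns the slope and not the tiles, so we settle it
first. The expansion constant is the factor of self-similarity that the
lattice inherits from its Sturmian words. Explicitly, put
$\alpha_{0}=\alpha$, $d_{n}=\floor{1/\alpha_{n}}$ and
$\alpha_{n+1}=1/\alpha_{n}-d_{n}$. It is classical that a Sturmian word
of slope $\alpha_{n}$ is, up to a shift, the image of one of slope
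$\alpha_{n+1}$ under the substitution
\[
\sigma_{n}\colon\quad 0\mapsto0^{d_{n}-1}1,\qquad 1\mapsto0^{d_{n}}1;
\]
see \cite[Chapter~6]{Fogg}. By Lagrange's theorem the sequence
$(\alpha_{n})$ is eventually periodic, say $\alpha_{m+\ell}=\alpha_{m}$
with least period $\ell$. The \emph{expansion constant} $\lambda$ is the
Perron--Frobenius eigenvalue of $\sigma_{m}\cdots\sigma_{m+\ell-1}$. The
incidence matrix of $\sigma_{n}$ has determinant $-1$ and satisfies
\[
\begin{pmatrix}d_{n}-1&d_{n}\\1&1\end{pmatrix}
\begin{pmatrix}1-\alpha_{n+1}\\ \alpha_{n+1}\end{pmatrix}
=\frac1{\alpha_{n}}
\begin{pmatrix}1-\alpha_{n}\\ \alpha_{n}\end{pmatrix}.
\]
The product over a period thus has a positive eigenvector, and
$\lambda=(\alpha_{m}\cdots\alpha_{m+\ell-1})^{-1}$ lies in $\Q(\alpha)$.
As an eigenvalue of a matrix in $\mathrm{GL}_{2}(\Z)$ it is a unit, and
it is irrational because $\lambda>1$. If $\alpha'\in[0,1]$, the same
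applies to $\alpha'$, which generates the same field.

The rest of the proof uses no outside result.

\section{Construction of the tile sets}
\label{sec:construction}

Choose integers $p>0$, $q$, $r$ with $p\alpha^{2}+q\alpha+r=0$, and put
$K=2p+\abs{q}$. Fix any $\kappa\ge1$, which will be the short gap. We
write points as pairs $(a,b)$. The words left and right refer to $a$,
and bottom and top to $b$.

\subsection*{Bits and counters}
For $s,t\in\{0,1\}$ take the parallelogram
$[0,\kappa+s]\times[0,\kappa+t]$. Name its corners $00$, $10$, $01$,
$11$, the first digit being $1$ on the right and the second being $1$ on
top. Label each corner $v$ with a \emph{bit} $e_{v}\in\{0,1\}$ and a
\emph{counter} $h_{v}\in\Z\cap[-K,K]$. The finite set $\AA(\alpha)$
consists of all labeled parallelograms with
\begin{align}
e_{10}+s&=e_{01}+t,\tag{R1}\label{eq:R1}\\
h_{1s}-h_{00}&=pst+qs+r.\tag{R2}\label{eq:R2}
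\end{align}
Here $h_{1s}$ means $h_{10}$ if $s=0$ and $h_{11}$ if $s=1$.

The matching rule is that of Wang tiles. Each side of a tile is a whole
side of another tile, its \emph{neighbor}. A right side $(10,11)$ meets
a left side $(00,01)$, and a top side $(01,11)$ meets a bottom side
$(00,10)$, with the corners in this order. Corners that meet have equal
labels.

A corner with coordinates $(a_{0},b_{0},c_{0})$ and bit $e$
\emph{determines} the three lines
\begin{equation}
\label{eq:bars}
a=a_{0}+\tfrac16,\qquad b=b_{0}+\tfrac16,\qquad c=c_{0}+\tfrac16-e .
\end{equation}
The Ammann bars of a tile are its intersections with the lines
determined by its four corners. Rule \eqref{eq:R1} says that the corners
$10$ and $01$ determine the same line in the third direction.

\subsection*{Tilings as arrays}
Every tiling is a grid. To see this, move it so that one tile is a
prototile in its original position. A neighbor of a translated prototile
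is again a translated prototile: the isometry placing it preserves the
oriented direction of the common side, and if it reversed orientation
the two tiles would overlap. Successive left and right neighbors
therefore fill a strip. If $T$, $T'$ are the top neighbors of two
consecutive tiles of the strip, then the right neighbor of $T$ has the
same corner $00$ as $T'$, so it is $T'$. Thus the top neighbors fill the
next strip, as do the bottom neighbors, and these strips exhaust the
plane.

Up to isometry, then, a tiling has its vertices at the points
$(\kappa i+A(i),\kappa j+B(j))$, $(i,j)\in\Z^{2}$, where $A(0)=B(0)=0$
and
\[
s_{i}:=A(i+1)-A(i)\in\{0,1\},\qquad t_{j}:=B(j+1)-B(j)\in\{0,1\}.
\]
Its labels are maps $e\colon\Z^{2}\to\{0,1\}$ and
$h\colon\Z^{2}\to\Z\cap[-K,K]$ satisfying
\begin{align}
e(i+1,j)+s_{i}&=e(i,j+1)+t_{j},\label{eq:e}\\
h(i+1,j+s_{i})-h(i,j)&=ps_{i}t_{j}+qs_{i}+r.\label{eq:h}
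\end{align}
Conversely, any such $A,B,e,h$ define a tiling. Since $s_{i}$ is $0$ or
$1$, the product in \eqref{eq:h} is also a difference:
\begin{equation}
\label{eq:chain}
s_{i}t_{j}=B(j+s_{i})-B(j).
\end{equation}

\subsection*{Existence and aperiodicity}
We can now complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: a tiling exists.}
Let $F(n)=\floor{n\alpha}$, take $A=B=F$, and set
\begin{align*}
e(i,j)&=F(i+j)-F(i)-F(j),\\
h(i,j)&=p\bigl(F(j)-F(j-F(i))\bigr)+qF(i)+ri.
\end{align*}
Then $e(i,j)\in\{0,1\}$, and both sides of \eqref{eq:e} equal
$F(i+j+1)-F(i)-F(j)$. The move from $(i,j)$ to $(i+1,j+s_{i})$ leaves
$j-F(i)$ unchanged, so \eqref{eq:h} follows from \eqref{eq:chain}.
Finally, $F(j)-F(j-F(i))=\alpha F(i)+\theta$ with $\abs{\theta}<1$, and
$r=-(p\alpha+q)\alpha$. Hence
\begin{equation}
\label{eq:bound}
h(i,j)=p\theta+(p\alpha+q)\bigl(F(i)-i\alpha\bigr),
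\end{equation}
and $\abs{h(i,j)}\le K$.

\smallskip
\emph{Step 2: the slope.}
Now take any tiling. By \eqref{eq:e}, the function $A(i)+B(j)+e(i,j)$
has equal values at $(i+1,j)$ and $(i,j+1)$, so it has the form
$C(i+j)$. Let $\beta$ be given by Lemma~\ref{lem:slope}; it lies in
$[0,1]$ since $s_{i}\in\{0,1\}$. Sum \eqref{eq:h} along the staircase
$j=A(i)$, $0\le i<n$. By \eqref{eq:chain} both sides telescope, and the
lemma gives
\begin{align*}
h(n,A(n))-h(0,0)&=pB(A(n))+qA(n)+rn\\
&=(p\beta^{2}+q\beta+r)\,n+O(1).
\end{align*}
The left side is bounded, so $\beta$ is $\alpha$ or $\alpha'$.

\smallskip
\emph{Step 3: the bars.}
As $\beta$ is irrational, the lemma shows that every $n$-increment of
$A$, $B$ or $C$ is $\floor{n\beta}$ or $\ceil{n\beta}$. So the
$1$-increments of each form a Sturmian word of slope $\beta$ over
$\{0,1\}$. By \eqref{eq:bars}, the vertex $(i,j)$ determines the lines
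with coordinates
\[
a(i)=\kappa i+A(i)+\tfrac16,\quad
b(j)=\kappa j+B(j)+\tfrac16,\quad
c(k)=\kappa k-C(-k)+\tfrac16,
\]
where $k=-i-j$. In each direction the gaps are $\kappa$ and $\kappa+1$,
the latter with frequency $\beta$, and
\[
a(i)+b(j)+c(k)=\tfrac12-e(i,j)=\pm\tfrac12 .
\]
These lines form a Sturmian lattice of slope $\beta$, and all bars lie
on them. The bars also cover them. Indeed, in each direction the corners
of a tile determine consecutive lines, each at distance less than $1$
from its corner. Since the gaps are at least $1$, any other line of the
lattice has all four corners strictly on one side and misses the tile.

\smallskip
\emph{Step 4: no period.}
A period $(u,v)$ of the tiling preserves the lines $a=a(i)$, so there is
$m\in\Z$ with $a(i+m)=a(i)+u$ for all $i$. If $m\ne0$, the word
$(s_{i})$ is periodic and $\beta$ is rational. Hence $m=0$ and $u=0$.
In the same way $v=0$.
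\end{proof}

\subsection*{An example: slope $\alpha=\sqrt6-2$}
This is the slope worked out in \cite{AHI-note}. Here
$(p,q,r)=(1,4,-2)$. The counter drops by $2$ along the bottom of a tile
with $s=0$, and rises by $2+t$ along the diagonal of a tile with $s=1$
(Figure~\ref{fig:stair}). By \eqref{eq:bound}, the values $-5,\dots,0$
suffice. The conjugate is negative, so only the slope $\alpha$ occurs.
From $\alpha_{1}=\alpha/2$ and $\alpha_{2}=\alpha$ we get
$\lambda=2/\alpha^{2}=5+2\sqrt6$, in agreement with \cite{AHI-note}.

\begin{figure}[htb]\centering
\begin{tikzpicture}[scale=0.64]
\foreach \x in {0,1,2,4,5,7,8,10,11,13,14,15,17}
  \draw[gray] (\x,0)--(\x,7);
\foreach \y in {0,1,2,4,5,7}
  \draw[gray] (0,\y)--(17,\y);
\draw[very thick] (0,0)--(2,0)--(4,1)--(5,1)--(7,2)--(8,2)--(10,4)
  --(11,4)--(13,5)--(15,5)--(17,7);
\foreach \x/\y/\n in {0/0/0,1/0/-2,2/0/-4,4/1/-2,5/1/-4,7/2/-2,8/2/-4,
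  10/4/-1,11/4/-3,13/5/-1,14/5/-3,15/5/-5,17/7/-2}
  \node[draw,circle,fill=white,inner sep=0pt,minimum size=13pt]
    at (\x,\y) {\tiny$\n$};
\end{tikzpicture}
\caption{The tiling of Step 1 for $\alpha=\sqrt6-2$ and $\kappa=1$,
drawn with perpendicular axes and without its bars. The numbers are the
counters on the staircase through the origin.}
\label{fig:stair}
\end{figure}

\section{Complements}
\label{sec:more}

\subsection*{The number of tiles}
The theorem remains true if we keep only the tiles used in Step~1. There
are $24$ choices of $s$, $t$ and the bits satisfying \eqref{eq:R1}, and
$2K+1$ choices of $h_{00}$, which fixes $h_{1s}$. Since
$h(i,j+1)-h(i,j)=p(t_{j}-t_{j-F(i)})$, each of the two other counters
then has at most two values. So $96(2K+1)$ tiles suffice. We have not
tried to compete with the small sets found for particular slopes in
\cite{AHI-full}.

\subsection*{Matching by shape}
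If disconnected tiles are admitted, as they are in \cite{AHI-note}, the
usual device of keys and holes makes the labels unnecessary. Let the
\emph{type} of a side consist of its length and the names and labels of
its corners. Assign to the types pairwise non-congruent, very small
scalene triangles of equal area. Near each side, and away from the
corners and bars, remove the triangle of its type from the interior of
the tile, in a position relative to the side that depends only on the
type. Beyond the side, add as a separate component the triangle that
would fill the hole of a legal neighbor.

Legal tilings clearly give tilings by the new shapes. In any tiling by
the new shapes, a component that enters a hole lies inside it. By area,
each hole is filled by exactly one triangle. That triangle is congruent
to the hole and has no symmetry, so its owner is a legal neighbor in the
correct position. The grid argument of \S\ref{sec:construction}, and
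with it the whole proof, applies as before.

\subsection*{Algebraic slopes}
The method of \cite{AHI-note} is confined to quadratic slopes, and its
authors express the hope of going further. Composition can be iterated,
so our argument has no such limit. For cut-and-project tilings, Fernique
and Sablik \cite{FS} obtain colored local rules for all computable
slopes by computability methods; the interest of the next result is its
elementary proof.

\begin{thm}
\label{thm:alg}
For every irrational algebraic $\alpha\in[0,1]$ there is an aperiodic
tile set such that, in each of its tilings, the Ammann bars form a
Sturmian lattice of slope exactly $\alpha$.
\end{thm}

\begin{proof}
Let $P(x)=\sum_{m=0}^{d}p_{m}x^{m}$ be a nonzero integer polynomial
vanishing at $\alpha$. Choose an integer $N\ge1$ such that its other
roots are at distance more than $1/N$ from $\alpha$. Let $F_{m}$ be the
$m$-th iterate of $F(n)=\floor{n\alpha}$, with $F_{0}(n)=n$. Its
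$1$-increments are $0$ or $1$, and $F_{m}(n)=\alpha^{m}n+O(1)$. In the
tiling of Step~1, keep the bits and replace the counter at $(i,j)$ by
the bounded integers
\begin{align*}
u_{m}&=F_{m}(i+1)-F_{m}(i) &&(0\le m\le d),\\
h_{m}&=F(j)-F(j-F_{m}(i))-F_{m+1}(i) &&(0\le m<d),\\
f&=\textstyle\sum_{m}p_{m}F_{m}(i),\qquad g=F(Ni)-NF(i).
\end{align*}
Take as prototiles the finitely many labeled parallelograms that occur.
They admit a tiling by construction. Writing $u_{m}$ for $u_{m}(i,j)$,
we have $u_{0}=1$, $u_{m}(i,j+1)=u_{m}\in\{0,1\}$, and
\begin{gather*}
h_{m}(i+1,j+u_{m})-h_{m}(i,j)=u_{m}t_{j}-u_{m+1},\\
f(i+1,j)-f(i,j)=\textstyle\sum_{m}p_{m}u_{m},\\
\abs{g(i+1,j)-g(i,j)+N(s_{i}-\alpha)}<1 .
\end{gather*}
Each relation involves a single tile, as does \eqref{eq:e}, so all of
them hold in every tiling.

Given any tiling, define $\beta$ as in Step~2. The label $u_{m}$ depends
only on $i$; let $U_{m}(n)$ be its sum over $0\le i<n$. Summing the
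first displayed relation along $j=U_{m}(i)$ gives
$U_{m+1}(n)=B(U_{m}(n))+O(1)$. As $U_{0}(n)=n$, induction yields
$U_{m}(n)=\beta^{m}n+O(1)$. Summing the other two relations along $j=0$
gives $P(\beta)=0$ and $\abs{\beta-\alpha}\le1/N$. Hence $\beta=\alpha$,
and Steps 3 and 4 apply unchanged.
\end{proof}

\end{document}
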